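\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\mc}{\mathcal}
\newcommand{\gopt}{\gamma_{\mathsf{opt}}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal hard-core thinnings are unique in the plane but not in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal hard-core thinning of a Poisson particle process keeps non-overlapping grains so as to cover the largest possible fraction of space. It is the basic example of an optimal stationary marking, and its uniqueness in distribution was known only below or barely above the percolation threshold. We show that the answer depends on the dimension. In the plane, the maximal thinning is unique in distribution at every intensity, provided that the grains are bounded, their area has no atoms, and arbitrarily small grains occur. In every dimension $d\ge3$ these hypotheses do not suffice: a Poisson process of thin plates in two orientations has two maximal thinnings, each dominated by one orientation. The same dichotomy holds for Widom--Rowlinson markings of $\Z^d$, which answers a question of B{\l}aszczyszyn and Hirsch.
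\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a stationary random family of bodies, which of them should be kept so that the kept ones do not overlap and cover as much space as possible? Hirsch and Last \cite{HL} showed that this problem has a stationary solution, the \emph{maximal hard-core thinning}. B{\l}aszczyszyn and Hirsch \cite{BH} made it the leading example of a theory of optimal stationary markings. They proved in wide generality that optimal markings exist and that two natural notions of optimality agree. Their third question, uniqueness in distribution, was left open.

For thinnings, uniqueness is proved in \cite{HL} when the grains do not percolate or barely do so, and at higher intensities only after the volume is replaced by a very strongly fluctuating score. In \cite[Section 2.4.4]{BH}, a marking problem of Widom--Rowlinson type is shown to have one solution on $\Z$ and several on a tree. This leaves two questions.
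\begin{enumerate}
\item \emph{Once ties between volumes are excluded, is the maximal thinning of a Poisson particle process unique in distribution at all intensities?}
\item \emph{Is the optimal Widom--Rowlinson marking of $\Z^d$ unique when $d\ge2$?}
\end{enumerate}
We show that both answers are positive in the plane, the first under the assumption that small grains occur, and that both are in general negative for $d\ge3$. An optimal marking is a ground state of a disordered system, and this is the threshold that Imry and Ma \cite{IM} predicted for such systems. For the lattice Widom--Rowlinson model in a random field at positive temperature, it was recently established by Jahnel, Kamecke and K\"ulske \cite{JKK}. Thinnings are harder, for a different reason on each side of the threshold.

In the plane, we start from the argument of Aizenman and Wehr \cite{AW}, which has been quantified in \cite{Cha,DHP} and used for central limit theorems in planar optimization in \cite{Su}. It identifies the mean of those observables to which the disorder is coupled, here the retention probability of a single grain. The usual way from there to the full distribution is monotonicity, and thinnings have none. Instead, we insert a chain of very small grains along a curve. A second difference of the optimal area, taken at the two ends of the chain, reveals whether the whole curve avoids the retained grains. In this way the disorder becomes coupled to enough events to determine the law of the thinning.

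For $d\ge3$, order in the random-field Ising model was proved by Imbrie \cite{Imb} and by Bricmont and Kupiainen \cite{BK}. The short proof of Ding and Zhuang \cite{DZ} flips the spins and the disorder inside a contour, and its extension \cite{CZLZ} also assumes a local symmetry. Plates, which are known to align in equilibrium \cite{DGJ}, have no such symmetry: exchanging the two orientations changes which parallel plates overlap. We replace the flip by resampling. Superadditivity then allows boundary effects to enter through their expectations, and these are bounded by an induction on the size of contours, as in Pirogov--Sinai theory \cite{Zah}.

Section \ref{modelSec} contains the definitions, the results and examples. Uniqueness is proved in Section \ref{planeSec} and non-uniqueness in Section \ref{spaceSec}. Appendix \ref{appendix} gives the version that we need of the coarse-graining estimate of \cite{Chalker,FFS}.

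\section{Model definition and main results}\label{modelSec}

\subsection{Definitions}

\subsubsection{Hard-core thinnings}
Let $\Phi=\{(X_i,M_i)\}_i$ be a Poisson process with intensity measure $\lambda\,\mathrm dx\otimes\nu$. Here $\lambda>0$, and $\nu$ is a probability law on the non-empty compact convex subsets of some fixed ball in $\R^d$, with the Hausdorff metric. We call $X_i$ a \emph{germ} and $X_i+M_i$ a \emph{grain}. Two grains \emph{overlap} if their interiors meet.

A \emph{stationary hard-core thinning} is a stationary marking $\Psi$ of $\Phi$ by $\{0,1\}$ such that the \emph{retained} grains, those marked $1$, do not overlap. It may use additional randomness, and its distribution is the joint law of $\Phi$ and the marks. It is \emph{maximal}, or \emph{intensity-optimal}, if it maximizes the volume fraction of the retained grains. It is \emph{locally optimal} if no admissible change of finitely many marks increases the retained volume. Maximal thinnings exist, and for stationary thinnings the two notions agree \cite[Theorems 2.1--2.3 and Section 2.3.1]{BH}. We use two conditions on $\nu$, where $|M|$ denotes volume.
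\begin{enumerate}
\item[{\bf(V)}] The distribution of $|M|$ under $\nu$ has no atoms.
\item[{\bf(S)}] $\nu(\operatorname{diam}M<\delta)>0$ for every $\delta>0$.
\end{enumerate}

\subsubsection{Widom--Rowlinson markings}
Let $M_x^+,M_x^-$, $x\in\Z^d$, be independent weights with a common law of bounded support in $[0,\infty)$, and put $M_x^0=0$. A marking $\sigma\in\{-,0,+\}^{\Z^d}$ is admissible if no nearest neighbors are marked $+$ and $-$. The score of $x$ is $M_x^{\sigma_x}$. Intensity-optimality and local optimality of admissible markings are defined as above, with stationarity under $\Z^d$.

\subsubsection{Packing systems}
Both models fit into the following framework. The sites of $\Z^d$ are called \emph{cells}, and distances between cells are measured in the maximum norm. The cells carry i.i.d.\ finite sets $\omega_x$ of \emph{items}. Each item $i$ has a weight $w(i)\ge0$. There is a symmetric, shift-invariant \emph{conflict} relation between items, of \emph{range} $R\ge1$: items in cells at distance more than $R$ never conflict. A \emph{packing} is a set $I$ of items without conflicts, and $w(I)$ is its total weight. We assume that the weight of a packing within one cell is at most a constant $b$.

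A \emph{stationary packing} is a random packing $I$ such that the law of $(\omega,I)$ is invariant under the shifts $S_x$, $x\in\Z^d$. It is \emph{optimal} if $\E[w(I\cap\omega_0)]$ equals its supremum $\gopt$. A function of $\omega$ or of $(\omega,I)$ is \emph{local} if it depends on finitely many cells only.

For thinnings, $\omega_x$ consists of the grains with germ in $x+[0,1)^d$, the weight is the volume, and conflict means overlap. A shift by an independent uniform vector in $[0,1)^d$ turns a stationary packing into a stationary thinning with the same volume fraction. Hence maximal thinnings are optimal stationary packings, and optimal stationary packings yield maximal thinnings. For Widom--Rowlinson markings, $\omega_x$ consists of two items $(x,\pm)$ of weights $M_x^\pm$.

\subsection{Results}

The first result holds at every intensity.

\begin{theorem}[Uniqueness in the plane]\label{planeThm}
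Let $d=2$ and $\lambda>0$, and assume {\bf(V)}.
\begin{enumerate}
\item The conditional probability, given $\Phi$, that a given grain is retained is the same for all maximal thinnings.
\item If {\bf(S)} holds as well, then all maximal thinnings have the same distribution.
\end{enumerate}
\end{theorem}

Consequently, every asymptotically optimal way of thinning a large window has the same local statistics.

\begin{corollary}[Local limit]\label{limitCor}
Let $d=2$ and assume {\bf(V)} and {\bf(S)}. The maximal thinning $\Psi$ is ergodic, and its law is invariant under every isometry that preserves the law of $\Phi$. Let $J_n$ be a random family of non-overlapping grains of $\Phi$ with germs in $[0,n)^2$ and with expected area $(\gopt-o(1))n^2$. Then, for every bounded local $f$,
$$n^{-2}\sum_{x\in\Z^2\cap[0,n)^2}\E[f(S_x\omega,S_xJ_n)]\longrightarrow\E[f(\Psi)].$$
\end{corollary}

Both parts of Theorem \ref{planeThm} fail in all higher dimensions.

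\begin{theorem}[Non-uniqueness in space]\label{spaceThm}
For every $d\ge3$ there are $\lambda$ and $\nu$ satisfying {\bf(V)} and {\bf(S)} for which there exist maximal thinnings with different distributions. More precisely, take the plate model of Section \ref{plateSec} with $\mu$ sufficiently large and then $\delta$ sufficiently small. For each of the two orientations, there is a maximal thinning in which plates of that orientation make up more than three quarters of the covered volume.
\end{theorem}

The last result answers the question at the end of \cite[Section 2.4.4]{BH}.

\begin{theorem}[Widom--Rowlinson markings]\label{wrThm}
Let the law of the weights have no atoms.
\begin{enumerate}
\item If $d=2$, then almost surely there is exactly one locally optimal marking.
\item If $d\ge3$, there is $\e_d>0$ such that, for weights in $[1-\e_d,1+\e_d]$, there exist intensity-optimal markings with different distributions.
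\end{enumerate}
\end{theorem}

Three questions are not settled here: whether {\bf(S)} can be dropped in Theorem \ref{planeThm}(2), whether the planar maximal thinning is a deterministic function of $\Phi$, and whether uniqueness can fail for balls when $d\ge3$.

\subsection{Examples}

\subsubsection{Discs}
Discs with radii uniform on $(0,1)$ satisfy {\bf(V)} and {\bf(S)}. Their maximal thinning is therefore unique and isotropic, however large the intensity. Any $\nu$ with {\bf(V)} satisfies both conditions once an arbitrarily small proportion of such discs is mixed in. Condition {\bf(V)} cannot be omitted: for discs of equal radius, one may keep either the left or the right disc of every isolated overlapping pair.

\subsubsection{Plates}\label{plateSec}
Let $d\ge3$, $\mu>0$ and $0<\delta<1$. Superpose three independent Poisson particle processes.
\begin{itemize}
\item \emph{Type $+$:} plates $[-t/2,t/2]\times[-2,2]^{d-1}$, with $t$ uniform on $[\delta/2,3\delta/2]$, at intensity $\mu$.
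\item \emph{Type $-$:} the same, with the first two coordinates interchanged.
\item \emph{Type $0$:} centered balls with radius uniform on $(0,\delta)$, at intensity $1$.
\end{itemize}
Conditions {\bf(V)} and {\bf(S)} hold. The balls are included only to ensure {\bf(S)}.

\section{Proof of uniqueness in the plane}\label{planeSec}

We first express the mean of a local observable through optimizers on large tori. We then show that, in the plane, a small reward for this observable does not change how the optimum responds to local changes of $\omega$. Finally, we recover the observable from this response.

Let $\Lambda_N=(\Z/N\Z)^d$ with $N$ large. Configurations and packings on $\Lambda_N$ are identified with their periodic extensions. Let $F_N$ be the largest weight of a packing on $\Lambda_N$.

\begin{lemma}[Limits from the torus]\label{torusLem}
In every dimension, the following holds.
\begin{enumerate}
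\item Let $I_N$ be random packings on $\Lambda_N$ such that the law of $(\omega,I_N)$ is shift-invariant. There are a subsequence and a stationary packing $I$ such that $\E[f(\omega,I_N)]\to\E[f(\omega,I)]$ along it, for all bounded local $f$.
\item $N^{-d}\E[F_N]\to\gopt$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a box $B$ and large $N$, the law of $\omega_B$ does not depend on $N$. Given $\omega_B$, the restriction of $I_N$ to $B$ has finitely many possible values. Their conditional probabilities are bounded functions of $\omega_B$, so they have weak-$*$ limits along a subsequence, for all $B$ simultaneously. The limits are consistent and shift-invariant, which proves (1).

Applying (1) to a uniformly chosen maximizer gives $\limsup N^{-d}\E[F_N]\le\gopt$. Conversely, restrict a stationary packing to a box of side $N$ and delete the items within distance $R$ of its complement. The result is a packing on $\Lambda_N$, and the deletion costs $O(N^{d-1})$.
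\end{proof}

\subsection{From optimal packings to local responses}\label{respSec}

Let $d=2$. Fix a bounded local function $f$ and two optimal stationary packings $I^+$ and $I^-$. We abbreviate $f(\omega,I)$ to $f(I)$. For $\eta>0$, put
$$F^\pm_{N,\eta}=\max_I\Big\{w(I)\pm\eta\sum_{x\in\Lambda_N}f(S_x\omega,S_xI)\Big\},$$
where $I$ ranges over the packings on $\Lambda_N$. Let $I^\pm_{N,\eta}$ be a uniformly chosen maximizer. Restricting $I^\pm$ to a box as in the last proof gives the first inequality in
$$N^2\big(\gopt\pm\eta\,\E[f(I^\pm)]\big)-O(N)\le\E[F^\pm_{N,\eta}]\le\E[F_N]\pm\eta N^2\,\E[f(I^\pm_{N,\eta})].$$
The second follows from shift-invariance. Take $\eta=1/n$ and $N=N_n\to\infty$ fast enough, and write $F_n^\pm$ and $I_n^\pm$ for the resulting objects. By Lemma \ref{torusLem}(2),
\begin{equation}\label{selEq}
\E[f(I^+)]-\E[f(I^-)]\le\liminf_{n\to\infty}D_n,\qquad\text{where }D_n=\E[f(I_n^+)]-\E[f(I_n^-)].
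\end{equation}
Since $I^+$ and $I^-$ can be interchanged, to show that $\E[f]$ is the same for all optimal stationary packings it suffices to show that $D_n\to0$ along a subsequence.

The next lemma is a form of the Aizenman--Wehr argument \cite{AW}, written with an orthogonal expansion as in \cite{Cha,Su}. It is the step that fails for $d\ge3$. Put $G_n=F_n^+-F_n^-$.

\begin{lemma}[Vanishing response]\label{awLem}
For every square-integrable local function $\psi$ of $\omega$, we have $\operatorname{Cov}(G_n,\psi)\to0$.
\end{lemma}

\begin{proof}
For finite $B\subset\Z^2$ and large $n$, put $g_{n,B}=\E[G_n\mid\omega_B]-\E[G_n]$. Let $Q_r$ be a square of $r^2$ cells, and let $W$ be the largest weight of a packing in $Q_r$. Define $F_n^{\pm,\mathsf{out}}$ like $F_n^\pm$, but using only items outside $Q_r$ and omitting the terms $f(S_x\,\cdot)$ that depend on a cell of $Q_r$. A packing can be split along the boundary of $Q_r$, and two packings can be joined after the items in $O(r)$ cells are deleted. Hence
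$$|F_n^\pm-W-F_n^{\pm,\mathsf{out}}|\le C(r+r^2/n).$$
The term $W$ cancels in $G_n$, and $F_n^{\pm,\mathsf{out}}$ is independent of $\omega_{Q_r}$. Therefore $|g_{n,Q_r}|\le 4C(r+r^2/n)$.

Pass to any subsequence along which $g_{n,B}$ converges weakly in $L^2$ to some $g_B$, for every $B$. It suffices to show that all $g_B$ vanish. They are centered and shift-covariant, they satisfy $\E[g_{B'}\mid\omega_B]=g_B$ for $B\subset B'$, and $|g_{Q_r}|\le4Cr$. By the Hoeffding decomposition, $g_B=\sum_{\es\ne A\subset B}h_A$, where the $h_A$ are bounded, mutually orthogonal and shift-covariant, and $h_A$ depends only on $\omega_A$. Put
$$\kappa^2=\sum_{A:\,\min A=0}\E[h_A^2],$$
with the minimum taken in the lexicographic order. Every finite set has at most $r^2$, and at least $r^2-O(r)$, translates inside $Q_r$. Thus $r^{-2}\E[g_{Q_r}^2]\to\kappa^2$, and $\kappa<\infty$.

Let $u_k$ be the sum of the $h_A$ with $\min A=0$ and $\operatorname{diam}A\le k$, and let $\kappa_k^2=\E[u_k^2]$. Let $U$ be the sum of the $u_k\circ S_x$ over those $x$ with $x+[-k,k]^2\subset Q_r$. The summands are orthogonal and form a bounded, stationary, finitely dependent field. By the central limit theorem for such fields \cite{Bol}, $U/r$ converges in law to $\mc N(0,\kappa_k^2)$. Moreover, $r^{-2}\E[(g_{Q_r}-U)^2]\to\kappa^2-\kappa_k^2$. Letting $k\to\infty$ shows that $g_{Q_r}/r$ converges in law to $\mc N(0,\kappa^2)$. Since $g_{Q_r}/r$ is uniformly bounded, $\kappa=0$.
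\end{proof}

\subsection{From local responses to retention probabilities}

We now specialize to thinnings and prepare three tools. Fix a box $B$ of cells. We write $o_\rho(1)$ for quantities that tend to zero as $\rho\to0$, uniformly in all sufficiently large $n$; how large may depend on $\rho$.

\emph{Removing the reward near $B$.} Omit from the objective the terms $f(S_x\,\cdot)$ that depend on a cell of $B$, and call the new maxima $\wt F_n^\pm$. For every configuration, $|\wt F_n^\pm-F_n^\pm|\le C/n$, and $I_n^\pm$ comes within $C/n$ of maximizing the new objective. In particular, Lemma \ref{awLem} also holds for $\wt G_n=\wt F_n^+-\wt F_n^-$. Statements without a sign refer to either sign.

\emph{Inserting grains.} Let $T=(T_1,\dots,T_m)$ be random items in $B$, independent of $\omega$, whose joint law has a bounded density with respect to the $m$th power of the intensity measure. Let $\psi$ be bounded and depend on $T$, on further randomness independent of $\omega$, and on finitely many cells of $\omega$. The multivariate Mecke equation \cite[Theorem 4.4]{LP} gives
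\begin{equation}\label{meckeEq}
\E[\psi\,H(\omega+T)]=\E[\psi^*H(\omega)]\qquad\text{for all bounded }H.
\end{equation}
Here $\psi^*$ is local and bounded by a polynomial in the number of items in $B$. Taking $H=1$ gives $\E[\psi^*]=\E[\psi]$. So Lemma \ref{awLem} shows that
\begin{equation}\label{probeEq}
\E\big[\psi\,\big(\wt G_n(\omega+T)-\wt G_n(\omega+T')\big)\big]\longrightarrow0
\end{equation}
for any two such insertions $T$ and $T'$, which may depend on each other and may be empty.

\emph{Excluding near ties.} For a set $\mc N$ of items, let $L(\mc N)$ be the maximum of the new objective over the packings of $\omega$ that avoid $\mc N$. For an additional item $i$ in $B$, let $\mc N_i$ be the set of items of $\omega$ in conflict with $i$. Then
$$g(i,\omega)=w(i)+L(\mc N_i)-L(\es)$$
is the difference between the best packings of $\omega+i$ with and without $i$. Hence $\wt F_n(\omega+i)=\wt F_n(\omega)+g(i,\omega)_+$.

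Given $\omega$, the set $\mc N_i$ has at most $2^Y$ possible values, where $Y$ is the Poisson number of items within distance $R$ of $B$. Let $T$ be an independent item with shape of law $\nu$ and germ uniform in a cell of $B$. By {\bf(V)},
\begin{equation}\label{gapEq}
\P(|g(T,\omega)|\le\rho)\le\E[2^Y]\,\sup_t\nu\big(\big||M|-t\big|\le\rho\big)=o_\rho(1).
\end{equation}
Let $E_\rho$ be the event that all packings of $\omega$ within $\rho$ of the maximum $\wt F_n$ agree in $B$. If two of them differ at $i$, then $|g(i,\omega-i)|\le\rho$. So the Mecke equation and \eqref{gapEq} give $\P(E_\rho)=1-o_\rho(1)$.

\begin{proof}[Proof of Theorem \ref{planeThm}(1)]
Let $\varphi(i,\omega)$ be bounded, local in $\omega$, and zero when $w(i)$ is less than some positive constant. Then $f(\omega,I)=\sum_{i\in I\cap\omega_0}\varphi(i,\omega-i)$ is bounded and local. The expectations of such $f$ determine the conditional retention probabilities, so it suffices to show that $D_n\to0$. Take $B=\{0\}$ and $T$ as in \eqref{gapEq}. By the Mecke equation,
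$$\E[f(I_n)]=\lambda\,\E\big[\varphi(T,\omega)\one\{T\in I_n(\omega+T)\}\big].$$

Partition the possible items in $B$ into countably many Borel sets, each of diameter at most $\rho$ and with weights varying by at most $\rho$. Obtain $T'$ by resampling $T$ within its set. Then $T'$ has the same law as $T$, and $t=w(T')-w(T)$ is almost surely non-zero by {\bf(V)}. Choose $\rho'>0$ with $\P(|t|\le\rho')\le\rho$, and let $A=\{\mc N_T=\mc N_{T'},\ |t|>\rho'\}$. Almost surely, no grain touches $T$ without overlapping it. Hence $\P(A)=1-o_\rho(1)$.

On $A$ we have $g(T',\omega)=g(T,\omega)+t$. So the quotient $(\wt F_n(\omega+T')-\wt F_n(\omega+T))/t$ lies in $[0,1]$. If in addition $|g(T,\omega)|>2\rho$ and $n$ is large, it equals $\one\{T\in I_n(\omega+T)\}$. With $\psi=\varphi(T,\omega)\one_A/t$, we deduce from \eqref{gapEq} that
$$D_n=\lambda\,\E\big[\psi\,\big(\wt G_n(\omega+T')-\wt G_n(\omega+T)\big)\big]+o_\rho(1).$$
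Let $n\to\infty$, using \eqref{probeEq}, and then let $\rho\to0$.
\end{proof}

\subsection{From local responses to the full distribution}

Write $Z(I)$ for the union of the grains in $I$. An \emph{arc} is a simple polygonal path with two distinct endpoints. We first construct the chains that serve as probes.

\begin{lemma}[Chains along an arc]\label{chainLem}
Assume {\bf(V)} and {\bf(S)}. For every arc $\Gamma$ and every $\rho>0$, there are $m\ge2$ translates $K_1,\dots,K_m$ of one shape in the support of $\nu$, of area $v>0$, such that
\begin{enumerate}
\item $K_i$ and $K_j$ overlap if $|i-j|=1$ and are disjoint if $|i-j|\ge2$,
\item $\bigcup_iK_i$ is within Hausdorff distance $\rho$ of $\Gamma$, and $mv\le\rho/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By {\bf(V)} and {\bf(S)}, the support of $\nu$ contains a shape of positive area and of diameter less than any given $\delta$. Place finitely many translates of it along $\Gamma$ so that consecutive ones overlap, the interior of each meets $\Gamma$, and the first and last contain the two endpoints in their interiors. After a small perturbation, no two of them touch without overlapping. A shortest path from the first to the last in the overlap graph satisfies (1).

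Its union is connected, contains both endpoints, and lies in the $\delta$-neighborhood of $\Gamma$. As $\delta\to0$, every Hausdorff limit of this union is a connected subset of $\Gamma$ containing both endpoints, and hence equals $\Gamma$. The odd members of the chain are disjoint, and so are the even ones. So $mv$ is at most twice the area of the $\delta$-neighborhood, which tends to zero.
\end{proof}

\begin{lemma}[Avoidance probabilities]\label{avoidLem}
Assume {\bf(V)} and {\bf(S)}. For every arc $\Gamma$ and every bounded local $\varphi$, the expectation of $f(\omega,I)=\varphi(\omega)\one\{Z(I)\cap\Gamma=\es\}$ is the same for all optimal stationary packings.
\end{lemma}

\begin{proof}
Let $B$ contain the germ of every possible grain that comes within distance $1$ of $\Gamma$. For $\rho<1/2$, take the chain from Lemma \ref{chainLem}. Let $T_1,\dots,T_m$ be independent items, where $T_i$ is drawn from the intensity measure conditioned on a small neighborhood of $K_i$. We choose the neighborhoods so small that the overlap pattern is that of the $K_i$, the union is within Hausdorff distance $2\rho$ of $\Gamma$, and $|w(T_i)-v|\le\rho v/m$. The total weight of the $T_i$ is then at most $\rho/2$.

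For $J\subset[1,m]$, write $T_J=\{T_i:i\in J\}$, and define
$$\nabla H=H(\omega+T_{[1,m]})-H(\omega+T_{[2,m]})-H(\omega+T_{[1,m-1]})+H(\omega+T_{[2,m-1]}).$$
By \eqref{probeEq}, $\E[\varphi\,\nabla\wt G_n]\to0$. Adding $T_1$ to a configuration raises $\wt F_n$ by an amount in $[0,w(T_1)]$. Hence $|\nabla\wt F_n|\le2v$ always.

Next, we compute $\nabla\wt F_n$ on $E_\rho$, for large $n$. Let $U$ be the set of indices $i$ such that $T_i$ overlaps no grain of $I_n$. Removing the $T_i$ from a maximizer for $\omega+T_J$ leaves a packing of $\omega$ within $\rho/2$ of the maximum. This packing agrees with $I_n$ in $B$, and so does every maximizer for $\omega$. Therefore $\wt F_n(\omega+T_J)-\wt F_n(\omega)$ is the largest weight of a packing inside $T_{J\cap U}$. Up to an error of $\rho v$, this is $v$ times the sum of $\lceil\ell/2\rceil$ over the lengths $\ell$ of the maximal intervals in $J\cap U$.

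If $U\ne[1,m]$, then no interval of $U$ contains both $1$ and $m$, and the four sums cancel in $\nabla$. If $U=[1,m]$, they combine to
$$\lceil m/2\rceil-2\lceil(m-1)/2\rceil+\lceil(m-2)/2\rceil=(-1)^{m+1}.$$
Thus, on $E_\rho$,
\begin{equation}\label{secondEq}
\big|\nabla\wt F_n-(-1)^{m+1}v\,\one\{U=[1,m]\}\big|\le4\rho v.
\end{equation}

Almost surely, every grain of $\Phi$ that meets $\Gamma$ does so with its interior. So with probability $1-o_\rho(1)$, every grain of $\Phi$ is either at distance more than $2\rho$ from $\Gamma$ or contains a disc of radius $3\rho$ centered on $\Gamma$. In that case $U=[1,m]$ holds if and only if $Z(I_n)\cap\Gamma=\es$. Applying \eqref{secondEq} for both signs, we obtain
$$D_n=(-1)^{m+1}v^{-1}\,\E[\varphi\,\nabla\wt G_n]+o_\rho(1).$$
Letting $n\to\infty$ and then $\rho\to0$ gives $D_n\to0$, and \eqref{selEq} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planeThm}(2)]
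Consider the conditional laws, given $\omega$, of two optimal stationary packings. By Lemma \ref{avoidLem}, for almost every $\omega$ they give the same probability to $\{Z\cap\Gamma=\es\}$, for all arcs $\Gamma$ with rational vertices. Fix such an $\omega$. We may assume that its grains are distinct, locally finite and of positive area, and that no two of them touch without overlapping. Every packing is then a locally finite family of disjoint compact convex sets. So $Z$ determines the packing, and $Z^c$ is non-empty, open and connected.

Let $O$ be a connected finite union of rational open discs. Only finitely many grains meet $O$, and some rational arc $\Gamma\subset O$ meets all of them. For this arc, $\{Z\cap O=\es\}=\{Z\cap\Gamma=\es\}$. Hence the two laws agree on the events $\{Z\cap O=\es\}$.

Fix a rational point $z$. The events $\{Z\cap O=\es\}$ with $z\in O$ form a countable family that is closed under intersections. Some of them increase to $\{z\notin Z\}$. They also separate the packings with $z\notin Z$, because the connected set $Z^c$ is then the union of those $O\ni z$ that avoid $Z$. So they generate the Borel sets of $\{z\notin Z\}$, and the two laws agree on this event. The countably many events $\{z\notin Z\}$ cover all packings, so the two laws are equal.
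\end{proof}

\begin{proof}[Proof of Corollary \ref{limitCor}]
Invariance under isometries follows from uniqueness. Since $\Phi$ is ergodic, conditioning $\Psi$ on a shift-invariant event or on its complement does not change the law of $\Phi$. If both have positive probability, we obtain two stationary thinnings whose volume fractions average to $\gopt$. Both are then maximal, and they are mutually singular, a contradiction.

For the last claim, delete from $J_n$ the items within distance $R$ of the complement of the window, and apply a uniform shift of $\Lambda_n$. Every subsequential limit in Lemma \ref{torusLem}(1) is an optimal stationary packing. The preceding proof shows that all of these have the law of $\Psi$.
\end{proof}

\subsection{The Widom--Rowlinson model}

\begin{proof}[Proof of Theorem \ref{wrThm}(1)]
Take $f(I)=\one\{(0,+)\in I\}$ in Section \ref{respSec}. The functions
$$m\longmapsto\E[F_n^\pm\mid M_0^+=m]-\E[F_n^\pm]$$
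are convex and $1$-Lipschitz, and $\P((0,+)\in I_n^\pm\mid M_0^+=m)$ is a subgradient at $m$. Along a subsequence, they converge locally uniformly to convex functions. By Lemma \ref{awLem}, the two limits agree on the support of $M_0^+$. As there are no atoms, almost every value of $M_0^+$ is a non-isolated point of the support at which both limits are differentiable. At such a point the derivatives agree, and the subgradients converge to them. Thus $D_n\to0$ along the subsequence. All intensity-optimal markings therefore have the same density of $+$, and likewise of $-$.

Identify the marks with $-1,0,1$. Admissible markings are closed under the pointwise operations $\vee$ and $\wedge$. At each site, the scores of $\sigma\vee\sigma'$ and $\sigma\wedge\sigma'$ have the same sum as those of $\sigma$ and $\sigma'$. Almost surely, the optimizer in a finite set with a given boundary condition is unique. By the preceding identity, it is increasing in the boundary condition.

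Hence the optimizers with $+$ boundary condition decrease, as the set grows, to a locally optimal marking $\sigma^+$. Those with $-$ boundary condition increase to a locally optimal marking $\sigma^-$. Both are stationary, and every locally optimal marking lies between them. In a square of side $r$, a locally optimal marking is within $O(r)$ of the best score, so $\sigma^+$ and $\sigma^-$ are intensity-optimal. By the first paragraph, $\E[\sigma_0^+]=\E[\sigma_0^-]$. Therefore $\sigma^+=\sigma^-$ almost surely.
\end{proof}

\section{Proof of non-uniqueness in higher dimensions}\label{spaceSec}

Theorems \ref{spaceThm} and \ref{wrThm}(2) follow from one statement on packing systems whose items have a \emph{type} in $\{+,-,0\}$. Let $a_x^+$, $a_x^-$ and $a_x^0$ be the total weights of the three types in $\omega_x$. Let $c_x$ be the total weight of the items of type $\pm$ in $\omega_x$ that conflict with another item of their own type. Put
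$$\chi_x=|a_x^+-1|+|a_x^--1|+a_x^0+c_x,\qquad\chi(A)=\sum_{x\in A}\chi_x.$$
A \emph{labeling} $s$ assigns $+$ or $-$ to each cell. A packing is \emph{compatible} with $s$ if its items of type $+$ lie in cells labeled $+$ and its items of type $-$ lie in cells labeled $-$. We impose four conditions, with a parameter $\e>0$.
\begin{enumerate}
\item[{\bf(T1)}] Items of types $+$ and $-$ in the same cell or in nearest-neighbor cells always conflict.
\item[{\bf(T2)}] Some permutation of the coordinates, combined with an exchange of the types $\pm$, preserves weights, conflicts and the law of $\omega$.
\item[{\bf(T3)}] $\E[e^{\chi_0/\e}]\le2$. In particular, $\E[\chi_0]\le\e$.
\item[{\bf(T4)}] Let $H$ be the largest weight of a packing on $\Lambda_N$ that is compatible with some labeling from a given non-empty family. Let $\E_x$ integrate over $\omega_x$ only. Then $\E_x[e^{\theta(H-\E_x[H])}]\le e^{\theta^2\e^2}$ for all cells $x$ and all $|\theta|\le1/\e$.
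\end{enumerate}

\begin{theorem}[Coexistence]\label{coexThm}
For $d\ge3$ and $R\ge1$, there is $\e>0$ with the following property. Every packing system of range $R$ satisfying {\bf(T1)}--{\bf(T4)} has an optimal stationary packing in which the expected weight per cell is at least $4/5$ for type $+$, at most $1/10$ for type $-$, and at most $1/20$ for type $0$.
\end{theorem}

We deduce the two theorems first and then prove Theorem \ref{coexThm}.

\begin{proof}[Proof of Theorems \ref{spaceThm} and \ref{wrThm}(2)]
The Widom--Rowlinson model has range $1$ and satisfies {\bf(T1)} and {\bf(T2)}. If $\e_d=\e/4$, then $\chi_0\le\e/2$, and $H$ varies by at most $\e/2$ as a function of $\omega_x$. This gives {\bf(T3)} and, by Hoeffding's lemma, {\bf(T4)}.

The plate model has range $4$ and satisfies {\bf(T2)}. Germs in equal or nearest-neighbor cells differ by less than $2$ in each coordinate, which gives {\bf(T1)}. Divide all volumes by $4^{d-1}\mu\delta$. Then $\E[a_0^\pm]=1$, the law of $(a_0^+,a_0^-)$ does not depend on $\delta$, and for small $\delta$ every item has weight at most $2/\mu$.

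Adding an item therefore changes $H$ by at most $2/\mu$. Reveal the items of $\omega_x$ at independent uniform times in $[0,1]$. The Doob martingale of $H$ has jumps of size at most $2/\mu$, which occur at rate $2\mu+1$. Since $e^u-1-u\le u^2$ for $|u|\le1$, this gives
$$\log\E_x[e^{\theta(H-\E_x[H])}]\le(2\mu+1)(2\theta/\mu)^2\qquad\text{for }|\theta|\le\mu/2.$$
So {\bf(T4)} holds for large $\mu$.

As $\mu\to\infty$, the Poisson Laplace functional gives $\E[e^{(\chi_0-c_0)/\e}]\to1$, uniformly in small $\delta$. Fix a large $\mu$. Parallel plates overlap only if their germs are within $3\delta/2$ of each other in the normal direction, so $\P(c_0>0)=O(\mu^2\delta)$. Also $c_0\le a_0^++a_0^-$. By the Cauchy--Schwarz inequality on the event $\{c_0>0\}$, condition {\bf(T3)} holds for small $\delta$.

In both models, the packing from Theorem \ref{coexThm} and its image under the symmetry {\bf(T2)} are optimal. In each of them, the dominant type carries more than three quarters of the weight.
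\end{proof}

\subsection{Restricted ensembles}

We work on $\Lambda=\Lambda_N$, with $N$ large and $0\le k\le N/4$. Cells at distance $1$ are called \emph{adjacent}, and connectedness refers to this relation. For $D\subset\Lambda$, let $\partial D$ be the set of cells within distance $R+1$ of both $D$ and $D^c$.

A \emph{droplet} of a labeling is a connected component of the set of cells within distance $R$ of a cell labeled $-$. Let $\mc S_k^+(D)$ be the family of labelings whose droplets have diameter at most $k$ and which equal $+$ at all cells within distance $R+1$ of $D^c$. This family is preserved when labels are changed from $-$ to $+$. Let $F_k^+(D)$ be the largest weight of a packing of items in $D$ that is compatible with a labeling in $\mc S_k^+(D)$. Define $\mc S_k^-(D)$ and $F_k^-(D)$ by exchanging the signs. In this section, $F_k^\pm$ stands for $F_k^\pm(\Lambda)$. By {\bf(T2)},
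$$e_k=N^{-d}\,\E[F_k^+]=N^{-d}\,\E[F_k^-].$$
Keeping the items of type $+$ that have no conflict with their own type shows that $e_k\ge1-\e$.

Choose a pair $(s,I)$ uniformly among those that realize $F_k^+$, and let $q_k=\P(s_0=-)$. By {\bf(T2)}, the analogous probability for $F_k^-$ is the same. The aim is to bound $q_k$ uniformly in $k$ and $N$.

\begin{lemma}[Gluing and cutting]\label{glueLem}
For every $D\subset\Lambda$,
\begin{align}
F_k^\pm&\ge F_k^\pm(D)+F_k^\pm(D^c)-\chi(\partial D),\label{glueEq}\\
\E[F_k^\pm(D)]&\ge e_k|D|-(q_k+\e)|\partial D|.\label{cutEq}
\end{align}
\end{lemma}

\begin{proof}
Consider the sign $+$. Combine optimal pairs for $D$ and for $D^c$. Their droplets are not adjacent, so the combined labeling lies in $\mc S_k^+(\Lambda)$. A conflict between the two packings involves two items in $\partial D$, neither of type $-$. Delete from $\partial D$ all items of type $0$, and all items of type $+$ that conflict with their own type. This removes the conflicts and proves \eqref{glueEq}.

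For \eqref{cutEq}, note that $\E[w(I\cap\omega_x)]=e_k$ for all $x$, by shift-invariance. Keep the items of $I$ in $D$. Give the label $+$ to all cells within distance $R+1$ of $D^c$, and delete their items of type $-$. The expected loss per cell of $D\cap\partial D$ is at most $\E[a_0^-\one\{s_0=-\}]\le q_k+\e$.
\end{proof}

\subsection{The Peierls estimate}

Put $\tau=(2R+1)^{-d}$ and $\beta=\tau(2R+3)^{-d}/20$. Constants may now depend on $d$ and $R$ only.

\begin{lemma}[Induction step]\label{stepLem}
If $\e\le\beta$ is small enough, $1\le k\le N/4$ and $q_{k-1}\le\beta$, then $q_k\le\beta$.
\end{lemma}

\begin{proof}
Let $(s,I)$ realize $F_k^+$, and suppose that $s_0=-$.

\emph{Step 1: the contour.} The droplet containing $0$ lies in $[-k,k]^d$, so we may regard it as a subset of $\Z^d$. Let $V$ be its union with the bounded components of its complement. By the definition of a droplet, all cells of $V^c$ within distance $R+1$ of $V$ are labeled $+$.

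We use the following fact. If $A\subset\Z^d$ and $A^c$ are both connected, then so is the \emph{inner boundary} of $A$, the set of its cells adjacent to $A^c$. Indeed, the closed unit cubes centered in $A$ and in $A^c$ form two closed connected sets that cover $\R^d$. Their intersection is connected, because $\R^d$ is unicoherent.

Call a cell $x$ \emph{incorrect} if $s$ is not constant within distance $R$ of $x$. The cells in the inner boundary of $V$ belong to the droplet and are labeled $+$, so they are incorrect. Let $\Sigma$ be the connected component of the incorrect cells that contains this inner boundary. Then $\Sigma$ lies in the droplet, and $V\setminus\Sigma$ is the union of the bounded components of $\Sigma^c$.

Let $A$ be one of these components. Its inner boundary is connected and consists of correct cells, so it carries a single label. All cells of $A$ within distance $R+1$ of $A^c$ are within distance $R$ of this inner boundary, and hence carry the same label. Let $A^+$ and $A^-$ be the unions of the components with labels $+$ and $-$. Then $V$ is the disjoint union of $\Sigma$, $A^+$ and $A^-$. Since $V\setminus\Sigma$ has diameter less than $k$, the labeling $s$ on $A^\pm$, extended by $\pm$, lies in $\mc S_{k-1}^\pm(A^\pm)$. The sets $\partial V$, $\partial A^+$ and $\partial A^-$ lie within distance $R+1$ of $\Sigma$, so each has at most $(2R+3)^d|\Sigma|$ cells.

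\emph{Step 2: the cost of the contour.} Within distance $R$ of any $x\in\Sigma$ there are two nearest neighbors with opposite labels. The cells within distance $R$ of both form a box of incorrect cells. This box contains $x$ and the two neighbors, so both neighbors lie in $\Sigma$. By {\bf(T1)}, one of them contains no item of $I$ of type $\pm$. Thus at least $\tau|\Sigma|$ cells of $\Sigma$ contain no such item. Splitting $I$ into four parts gives
\begin{equation}\label{costEq}
F_k^+\le F_k^+(V^c)+F_{k-1}^+(A^+)+F_{k-1}^-(A^-)+(1-\tau)|\Sigma|+\chi(\Sigma).
\end{equation}

\emph{Step 3: resampling.} For deterministic sets $D$, define
$$X_0(D)=\E[F_k^+\mid\omega_{D^c}]-F_k^+,\qquad X_\pm(D)=\E[F_{k-1}^\pm\mid\omega_D]-\E[F_{k-1}^\pm].$$
Take conditional expectations in \eqref{glueEq}, first given $\omega_{D^c}$, and then, with $k-1$ in place of $k$, given $\omega_D$. Apply \eqref{cutEq} at level $k-1$ to the part that has been averaged, using $F_k^+(D)\ge F_{k-1}^+(D)$ in the first case. This yields, simultaneously for all $D$,
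\begin{align*}
F_k^+-F_k^+(D^c)&\ge e_{k-1}|D|-X_0(D)-2\beta|\partial D|-\E[\chi(\partial D)\mid\omega_{D^c}],\\
F_{k-1}^\pm(D)&\le e_{k-1}|D|+X_\pm(D)+2\beta|\partial D|+\E[\chi(\partial D)\mid\omega_D].
\end{align*}
Evaluate the first line at $D=V$ and the second at $D=A^\pm$, and insert them into \eqref{costEq}. The volume terms leave $e_{k-1}|\Sigma|\ge(1-\e)|\Sigma|$. By the choice of $\beta$, we arrive at
\begin{equation}\label{peierlsEq}
X_0(V)+X_+(A^+)+X_-(A^-)+\Xi\ge\tau|\Sigma|/2.
\end{equation}
Here $\Xi$ is the sum of $\chi(\Sigma)$ and the three conditional expectations of $\chi$.

\emph{Step 4: the probability of \eqref{peierlsEq}.} One of the four terms on the left is at least $\tau n/8$, where $n=|\Sigma|$. Since $0\in V$, the set $\Sigma$ contains a cell $z$ within distance $n$ of $0$. Fix $n$ and $z$.

There are at most $C^n$ possible triples $(\Sigma,A^+,A^-)$. Indeed, there are at most $C^n$ connected sets of size $n$ containing $z$, and the complement of each has at most $3^dn$ components. The variables $\chi_x$ are independent at mutual distances greater than $2R$. So {\bf(T3)} and the inequalities of H\"older and Jensen give $\E[e^{c\,\Xi/\e}]\le C^n$ for each fixed triple. For small $\e$, the probability that $\Xi\ge\tau n/8$ for some triple is therefore at most $e^{-c'n/\e}$.

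Next, let $H$ be one of $F_k^+$ and $F_{k-1}^\pm$, and write $H_D=\E[H\mid\omega_D]$. Given $\omega_{D\cap D'}$, the variables $H_D-H_{D\cap D'}$ and $H_{D'}-H_{D\cap D'}$ are independent. Each is a sum of martingale differences, one for every additional cell $x$, and each difference is a conditional expectation of $H-\E_x[H]$. By {\bf(T4)} and Jensen's inequality,
$$\E[e^{\theta(H_D-H_{D'})}]\le e^{\theta^2\e^2|D\triangle D'|}\qquad\text{for }|\theta|\le1/\e.$$
So $X_0$, $X_+$ and $X_-$, extended to finite subsets of $\Z^d$ by projection onto $\Lambda$, satisfy the hypothesis of Lemma \ref{ffsLem}. The sets $V$ and $A^\pm$ belong to the family $\mc A_n(z)$ of that lemma. Altogether,
$$q_k\le\sum_{n\ge1}(2n+1)^d\big(e^{-c'n/\e}+3e^{-cn^{1/4}/\e}\big),$$
which is at most $\beta$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coexThm}]
For $k=0$ the only labeling is $s\equiv+$, so $q_0=0$. By Lemma \ref{stepLem}, $q_k\le\beta$ for $k=\lfloor N/4\rfloor$.

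For this $k$, the restriction on droplets costs little. Take an unrestricted optimal packing on $\Lambda_N$. Delete the items within distance $R+1$ of a bounded number of coordinate hyperplanes that cut the torus into boxes of side at most $k$. Label a cell $-$ if it still contains an item of type $-$, and $+$ otherwise. By {\bf(T1)}, the packing is compatible with this labeling, and each droplet lies in one box. Thus $F_k^+\ge F_N-O(N^{d-1})$, and $e_k\to\gopt$ by Lemma \ref{torusLem}(2).

By Lemma \ref{torusLem}(1), the packings that realize $F_k^+$ have a subsequential limit, which is an optimal stationary packing. Its expected weight per cell is at least $1-\e$ in total, at most $\beta+\e$ for type $-$, and at most $\e$ for type $0$. Since $\e\le\beta\le1/20$, the theorem follows.
\end{proof}

\appendix

\section{}\label{appendix}

The following estimate goes back to \cite{Chalker,FFS}. We include a proof because we need it for disconnected sets and for increments that are sub-Gaussian only in a bounded range.

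A \emph{boundary edge} of $D\subset\Z^d$ is a nearest-neighbor edge from $D$ to $D^c$. Let $\mc A_n(z)$ be the family of finite sets $D$ for which some connected set $\Sigma\ni z$ of $n$ cells contains an endpoint of every boundary edge of $D$.

\begin{lemma}[Coarse-graining]\label{ffsLem}
Let $d\ge3$ and $t>0$. There are $c,\e_0>0$, depending only on $d$ and $t$, such that the following holds for $\e\le\e_0$. Let $X(D)$ be random variables indexed by the finite subsets of $\Z^d$, with $X(\es)=0$ and
$$\E[e^{\theta(X(D)-X(D'))}]\le e^{\theta^2\e^2|D\triangle D'|}\qquad\text{for }0\le\theta\le1/\e.$$
Then, for all $n\ge1$ and $z\in\Z^d$,
$$\P\Big(\max_{D\in\mc A_n(z)}X(D)\ge tn\Big)\le e^{-cn^{1/4}/\e}.$$
\end{lemma}

\begin{proof}
A set $D\in\mc A_n(z)$ has at most $2dn$ boundary edges. Let $D_j$ be the union of the dyadic cubes of side $2^j$ that are more than half filled by $D$, so that $D_0=D$. In a box $P$ with sides between $2^j$ and $2^{j+1}$, the discrete $L^1$ Poincar\'e inequality gives
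$$\min\{|P\cap D|,|P\setminus D|\}\le C2^j\,\#\{\text{boundary edges of $D$ inside }P\}.$$
Applied to single cubes, this yields $|D\triangle D_j|\le C2^jn$.

Call two cubes of side $2^j$ with a common face a \emph{boundary pair} if exactly one of them lies in $D_j$. Both $D$ and $D^c$ fill at least a quarter of such a pair, so the pair contains at least $c2^{j(d-1)}$ boundary edges. There are therefore at most $m_j=\lfloor Cn2^{-j(d-1)}\rfloor$ boundary pairs. In particular, $D_j=\es$ for $j>J$, where $J$ is the largest index with $m_J\ge1$. Since $d\ge3$, we have $4^J\le Cn$.

The finite set $D_j$ is determined by its boundary pairs. Each pair contains a cell of $\Sigma$, and is specified by that cell and one of $2d$ directions. List these cells in the order in which they are visited by a walk through $\Sigma$ that starts at $z$ and has at most $2n$ steps. If $D_j\ne\es$, repeat the last entry to obtain exactly $m_j$ entries. The successive displacements have total length at most $2n$. With $\alpha=m_j/n$, the number of such lists is at most
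$$e^{2\alpha n}\Big(\sum_{y\in\Z^d}e^{-\alpha|y|_\infty}\Big)^{m_j}\le\exp\big(Cm_j\log(2+n/m_j)\big).$$
Hence, for $j\le J$, the pair $(D_j,D_{j+1})$ takes at most $\exp(C(j+1)4^{-j}n)$ values.

If $X(D)\ge tn$, then $X(D_j)-X(D_{j+1})\ge c_0t\,2^{-j/4}n$ for some $j\le J$, where $c_0=1-2^{-1/4}$. Apply the exponential Markov inequality with $\theta=2^{-5j/4}/\e$, followed by a union bound. For a given $j$, the probability that this happens for some $D\in\mc A_n(z)$ is at most
$$\exp\Big(-c_0t\,2^{-3j/2}n/\e+C2^{-3j/2}n+C(j+1)4^{-j}n\Big)\le\exp\big(-c\,2^{-3j/2}n/\e\big),$$
provided that $\e$ is small. Finally, $2^{-3j/2}n\ge cn^{1/4}$ for $j\le J$, and $J+1\le C\log(2n)$. Summing over $j$ completes the proof.
\end{proof}

\end{document}
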